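# A short proof of the Hamza–Zaag theorems on perturbed wave equations with conformal power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamza and Zaag constructed a Lyapunov functional for a class of perturbed semilinear wave equations with conformal power, and deduced the blow-up rate at non-characteristic points. We give a short proof of both theorems. The dissipation of the functional lives on the boundary of a light cone, but its average over the vertex of the cone controls the full space-time $H^1$ norm. The perturbation can then be absorbed in one linear inequality. No weighted functional, preliminary growth estimate, blow-up criterion or covering lemma is needed. The same proof handles perturbations of size $|u|^p/\log^\alpha(2+u^2)$ for every $\alpha>1$.

## 1. Introduction

### Setting

Let $N\ge2$, $p=1+\frac4{N-1}$ and $a=\frac2{p-1}=\frac{N-1}2$. Consider
$$
u_{tt}=\Delta u+|u|^{p-1}u+f(u)+g(u_t),\qquad x\in\mathbb R^N, \tag{1}
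$$
where $f$ and $g$ are locally Lipschitz and
$$
|f(v)|\le M(1+|v|^q)\quad(q<p),\qquad |g(v)|\le M(1+|v|).
$$
Put $F(v)=\int_0^vf$ and $\gamma=\min\big(\frac12,\frac{p-q}{p-1}\big)$. Enlarging $M$, we may assume $q\ge1$; this does not change $\gamma$. We write $\partial u=(u_t,\nabla u)$, $B_R=B(0,R)$ and $B=B_1$.

We use the same notion of solution as Hamza and Zaag [HZ]. Thus $u$ is given by the local Cauchy theory in the uniformly local space $H^1_{loc,u}\times L^2_{loc,u}$, and is defined on its maximal influence domain $\mathcal D=\{0\le t<T(x)\}$. Locally in $\mathcal D$, the pair $(u,u_t)$ is continuous in time with values in $H^1\times L^2$. The usual energy identities are understood in time-integrated form. Well-posedness and finite speed of propagation are used only for the lower bound in Section 5.

Fix a non-characteristic point $x_0$ and let $T_*=T(x_0)$. This means that, for some $\delta\in(0,1)$, the domain $\mathcal D$ contains every point $(x,t)\ne(x_0,T_*)$ with $t\ge0$ and
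$$
d(x,t):=T_*-t-\delta|x-x_0|\ge0 .
$$

For a *vertex* $z=(x_z,t_z)$, define the similarity variables
$$
w_z(y,s)=r^a\,u(x_z+ry,\ t_z-r),\qquad r=e^{-s}.
$$
With $w=w_z$ and $F_r(v)=r^{N+1}F(r^{-a}v)$, set
$$
E_z(s)=\int_B\Big(\frac{w_s^2+|\nabla w|^2-(y\cdot\nabla w)^2+a(a+1)w^2}2-\frac{|w|^{p+1}}{p+1}-F_r(w)\Big)dy,
$$
$$
D_z(s)=\int_{\partial B}w_s^2\,d\omega .
$$
Since $\frac{a(a+1)}2=\frac{p+1}{(p-1)^2}$ and $N+1=\frac{2(p+1)}{p-1}$, this $E_z$ is the functional $E$ of [HZ]. We drop the index $z$ when the vertex is clear.

### The result

**Theorem.** *There are $\varepsilon_0=\varepsilon_0(N)>0$ and $\ell_0=\ell_0(N,q,M,\delta)\in(0,1)$ with the following property. Let $0<\ell\le\min(\ell_0,T_*)$ and put*
$$
t_0=T_*-\ell,\qquad \Omega=\{(x,t):t>t_0,\ d(x,t)\ge0\},\qquad s_z=-\log(t_z-t_0).
$$
*There are constants $\sigma$ and $K$, depending only on $N,q,M,\delta,\ell$ and $\|(u,u_t)(t_0)\|_{H^1\times L^2(B(x_0,\ell/\delta))}$, such that the following hold for all $z\in\Omega$ and $s'\ge s\ge s_z$.*

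**(A)** *The functional $H_z(s)=E_z(s)+\sigma e^{-\gamma s}$ satisfies*
$$
H_z(s')-H_z(s)\le-\int_s^{s'}D_z .
$$

**(B)** $\|w_z(s)\|_{H^1(B)}+\|\partial_sw_z(s)\|_{L^2(B)}\le K$.

**(C)** *If $z=(x_0,T_*)$, the left side of* (B) *is at least $\varepsilon_0$.*

This contains all the theorems of [HZ].

- Their Theorem 1.1 (the Lyapunov functional) is (A) with $z=(x_0,T_0)$ and $s'=s+10$.
- Their uniform version, Theorem 1.1′, concerns $z=(x,T_0-\delta|x-x_0|)$ with $T_0\le T_*$ and $\delta|x-x_0|\le e^{-s}\le T_0-t_0(x_0)$. Take their $t_0(x_0)$ to be $T_*-\ell/2$. Then $t_z-e^{-s}\ge T_0-2e^{-s}\ge T_*-\ell$, so (A) applies.
- Their Theorem 1.2(i) (the blow-up rate) is (B) and (C) with $\widehat S_2=-\log\ell_0$ and $\ell=\min(\ell_0,T_*/4)$. Part (ii) is the same estimate in the original variables, by (4) below.

### Previous work

For $f=g=0$, the method of Lyapunov functionals in similarity variables is due to Antonini and Merle [AM]. The blow-up rate at the conformal power is due to Merle and Zaag [MZ1, MZ2]. Killip, Stovall and Vişan [KSV] treated the Klein–Gordon case $f=-m^2u$, $g=0$. They derived the functionals from the dilation identity and simplified the covering argument of [MZ2].

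For (1), the obstacle is that the perturbation acts on all of $B$, while the dissipation $D$ sees only $\partial B$. The proof in [HZ] has three stages.

1. It obtains an exponentially growing bound, using functionals weighted by powers of $1-|y|^2$, a Hardy inequality, a blow-up criterion and a covering lemma.
2. It inserts this bound into the identity for $E$, which gives the Lyapunov functional.
3. It obtains the rate from a second blow-up criterion, a virial identity, and the non-concentration, critical Gagliardo–Nirenberg and covering arguments of [MZ2].

The later papers [HS, H1, H2] on the conformal case also begin with an exponentially growing bound, and add further stages to treat logarithmic terms.

### What is new

The main contribution is the proof, which rests on two arguments.

- **Absorption (Section 3).** We bound the total error by a small multiple of the largest total dissipation over all nearby cones, and close the estimate directly. This replaces stage 1. In this step we use only vertices inside $\mathcal D$, where $E(s)\to0$ trivially, so no blow-up criterion is needed.
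- **Counting doublings (Section 4).** Each doubling of $\int|u|^{p+1}dx$ uses up a fixed amount of $\iint|u|^{p+1}dx\,dt$. This replaces stage 3.

The idea of averaging the dissipation over a family of cones comes from [MZ2, Proposition 4.2] and [KSV, Section 7]. There it extracts interior estimates from a dissipation bound that is already known. Here it is used to prove that bound. The argument for (C) is the standard one (compare [MZ2, Lemma 3.1]) and is included for completeness.

As a by-product, Section 6 gives the rate for perturbations of size $|u|^p/\log^\alpha(2+u^2)$ with $\alpha>1$. The results of [HS] (radial) and [H1] (non-radial) require $\alpha>2$. To my knowledge the range $1<\alpha\le2$ is new.

We quote two textbook inequalities, both reflecting $\frac12-\frac1{p+1}=\frac1{N+1}$. One is the Sobolev embedding $H^1(Q)\subset L^{p+1}(Q)$ for a bounded cylinder $Q\subset\mathbb R^{N+1}$. The other is the Gagliardo–Nirenberg inequality on balls of $\mathbb R^N$:
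$$
\|\phi\|_{L^{p+1}(B_R)}\le C_N\|\phi\|_{L^2(B_R)}^{\frac1{N+1}}\|\phi\|_{H^1(B_R)}^{\frac N{N+1}},\qquad 1\le R\le2. \tag{2}
$$

Below, $c$ and $C$ are positive constants depending only on $N$ and $\delta$, and $K$ is a constant with the dependence stated in the Theorem. All may change from line to line.

## 2. The energy identity

For $0<r\le1$ put $f_r(v)=r^{a+2}f(r^{-a}v)$ and $g_r(v)=r^{a+2}g(r^{-a-1}v)$, so that $F_r'=f_r$. Since $a+2=ap$ and $2\gamma=\min(1,a(p-q))$, we have
$$
\begin{gathered}
|f_r(v)|\le\eta(r)(1+|v|^p),\qquad |g_r(v)|\le\eta(r)(1+|v|),\\
|F_r(v)|\le\eta(r)\Big(|v|+\frac{|v|^{p+1}}{p+1}\Big),
\end{gathered} \tag{3}
$$
where $\eta(r)=2Mr^{2\gamma}$. Only scales $r\le\ell_0$ will occur, and we require $\eta(\ell_0)\le\frac12$.

The chain rule gives
$$
\nabla w=r^{a+1}\nabla u,\qquad w_s=r^a\,(ru_t-ry\cdot\nabla u-au), \tag{4}
$$
and (1) becomes
$$
\begin{aligned}
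w_{ss}={}&\operatorname{div}\big(\nabla w-(y\cdot\nabla w)y\big)-a(a+1)w+|w|^{p-1}w-Nw_s-2y\cdot\nabla w_s\\
&+f_r(w)+g_r(w_s+y\cdot\nabla w+aw).
\end{aligned}
$$
Multiply by $w_s$ and integrate over $B$. The field $\nabla w-(y\cdot\nabla w)y$ is tangent to $\partial B$, so it produces no boundary term. Moreover,
$$
w_s(Nw_s+2y\cdot\nabla w_s)=\operatorname{div}(y\,w_s^2),\qquad
\partial_s\big[F_r(w)\big]=f_r(w)(w_s+aw)-(N+1)F_r(w).
$$
Therefore
$$
E'=-D+\Sigma,\qquad
\Sigma=\int_B\Big((N+1)F_r(w)-aw f_r(w)+w_s\,g_r(w_s+y\cdot\nabla w+aw)\Big)dy. \tag{5}
$$
On $\partial B$, the function $w_s$ is the $s$-derivative of the trace of $w$. Since $u$ is locally $H^1$ in space-time, mollification and Fubini's theorem show that it is given by (4) for almost every vertex.

Let
$$
X(s)=\int_B(w_s^2+|\nabla w|^2+w^2)\,dy,\qquad P(s)=\int_B|w|^{p+1}dy .
$$
From (3) and the definitions of $\Sigma$ and $E$ we read off
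$$
|\Sigma|\le C\eta(r)\,(1+X+P), \tag{6}
$$
$$
P\le C(1+X)-2(p+1)E. \tag{7}
$$
In the original variables, at time $t=t_z-r$, formula (4) gives
$$
X\le Cr\int_{B(x_z,r)}\big(|\partial u|^2+r^{-2}u^2\big)dx,\qquad P=r\int_{B(x_z,r)}|u|^{p+1}dx. \tag{8}
$$
Finally, $|E|\le C(X+P+X^{1/2})$ by (3), and $r^{-1}\int_{B(x_z,r)}u^2=\int_Bw^2\le CP^{2/(p+1)}$ by Hölder's inequality. Hence
$$
X+P+|E|\le C\big(Y+Y^{\frac1{p+1}}\big),\qquad Y:=r\int_{B(x_z,r)}\big(|\partial u|^2+|u|^{p+1}\big)dx. \tag{9}
$$

## 3. The Lyapunov functional

For $0<\mu<\ell$ let $\Omega_\mu=\{z\in\Omega:d(z)\ge\mu\}$. Define the largest total dissipation and the largest total error by
$$
\Phi_\mu=\sup_{z\in\Omega_\mu}\int_{s_z}^\infty D_z\,ds,\qquad
\Psi_\mu=\sup_{z\in\Omega_\mu}\int_{s_z}^\infty|\Sigma_z|\,ds .
$$

Put $\theta=(1-\delta)/4$. Given $z\in\Omega$ and $s\ge s_z$, let $r=e^{-s}$, $t=t_z-r\ge t_0$ and $h=\theta r$. Consider the cylinders
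$$
U=B(x_z,r+h)\times(t,t+h),\qquad Z=B(x_z,r+2h)\times(t,t+2h).
$$
Because $\delta<1$, they stay away from the blow-up surface:
$$
d\ \ge\ d(z)+(r-2h)-\delta(r+2h)\ =\ d(z)+2(1-\delta)h\qquad\text{on }Z. \tag{10}
$$

We rescale $U$ to the fixed cylinder $Q=B_{1+\theta}\times(0,\theta)$ by setting
$$
v(y,\tau)=r^au(x_z+ry,\ t+r\tau).
$$
Since $2a+2=a(p+1)=N+1$,
$$
\|v\|_{H^1(Q)}^2=\iint_U\big(|\partial u|^2+r^{-2}u^2\big),\qquad \iint_Q|v|^{p+1}=\iint_U|u|^{p+1}.
$$
The part of the backward light cone of $z$ with similarity time in $(s,s+\theta)$ lies in $U$, because $e^{-\theta}>1-\theta$. So (8) and $ds=dt/r$ give
$$
\int_s^{s+\theta}X_z\le C\|v\|^2_{H^1(Q)},\qquad \int_s^{s+\theta}P_z\le\iint_Q|v|^{p+1}. \tag{11}
$$

**Lemma 1 (averaging over the vertex).** *If $Z\subset\Omega_\mu$, then $\|v\|_{H^1(Q)}^2\le C\Phi_\mu$.*

*Proof.* By (4), for almost every vertex $(x',t')\in Z$,
$$
\Phi_\mu\ge\int_0^{t'-t_0}\!\!\int_{\partial B}\big(\rho u_t-\rho\,\omega\cdot\nabla u-au\big)^2(x'+\rho\omega,\ t'-\rho)\ \rho^{N-2}\,d\omega\,d\rho .
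$$
Integrate over $(x',t')\in Z$. For fixed $\rho\in(0,h)$ and $\omega\in\partial B$, every point of $U$ has the form $(x'+\rho\omega,t'-\rho)$ with $(x',t')\in Z$ and $\rho<t'-t_0$. By Fubini's theorem and a translation,
$$
|Z|\,\Phi_\mu\ge\iint_U\Big[\int_0^h\!\!\int_{\partial B}\big(\rho u_t-\rho\,\omega\cdot\nabla u-au\big)^2\rho^{N-2}\,d\omega\,d\rho\Big].
$$
Inside the bracket, $u$, $u_t$ and $\nabla u$ are now evaluated at one fixed point of $U$.

The functions $1,\rho,\rho\omega_1,\dots,\rho\omega_N$ are linearly independent, and $a>0$. So for $h=1$ the bracket is a positive definite quadratic form in $(u,u_t,\nabla u)$. By scaling, for general $h$ it is at least $c\,h^{N+1}(|\partial u|^2+h^{-2}u^2)$. Since $|Z|\le Ch^{N+1}$ and $h\le r$, the lemma follows. ∎

**Proposition 2.** *If $\ell_0$ is small enough, then for all $z\in\Omega$ and $s\ge s_z$,*
$$
\|v\|_{H^1(Q)}^2+\iint_Q|v|^{p+1}\le K. \tag{12}
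$$

*Proof.* For $z\in\Omega$ the ball $B(x_z,t_z-t_0)$ lies in $B(x_0,\ell/\delta)$. By (9) and Sobolev embedding on the larger ball, $E_z(s_z)\le K_0$ for all $z\in\Omega$, where $K_0$ is a constant of the same kind as $K$.

Fix $\mu\in(0,\ell)$. The closure of $\Omega_\mu$ is a compact subset of $\mathcal D$. It contains the backward light cone of each of its points, down to time $t_0$. Hence $Y_z(s)\le Le^{-s}$ for all $z\in\Omega_\mu$ and $s\ge s_z$, with some finite $L=L(u,\mu)$. By (9) and (6),
$$
\lim_{s\to\infty}E_z(s)=0\quad(z\in\Omega_\mu),\qquad\text{and}\qquad\Psi_\mu<\infty .
$$
The value of $L$ plays no further role.

Integrating (5) from $s$ to $\infty$ gives $E_z(s)=\int_s^\infty D_z-\int_s^\infty\Sigma_z$. Since $D_z\ge0$, we obtain
$$
E_z(s)\ge-\Psi_\mu\quad(z\in\Omega_\mu,\ s\ge s_z),\qquad\qquad \Phi_\mu\le K_0+\Psi_\mu. \tag{13}
$$

Let $z\in\Omega_\mu$ and $s\ge s_z$. Then $Z\subset\Omega_\mu$ by (10), so Lemma 1 and (11) give $\int_s^{s+\theta}X_z\le C\Phi_\mu$. Together with (7) and (13), this yields
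$$
\int_s^{s+\theta}(1+X_z+P_z)\le C(1+K_0+\Psi_\mu).
$$
Insert this in (6) on each interval $[s_z+j\theta,\ s_z+(j+1)\theta]$, $j\ge0$, and use $e^{-s_z}\le\ell_0$. Summing over $j$ and taking the supremum over $z$ gives
$$
\Psi_\mu\le C(1+K_0+\Psi_\mu)\sum_{j\ge0}\eta(\ell_0e^{-j\theta}). \tag{14}
$$
The sum tends to $0$ with $\ell_0$. Choose $\ell_0$ so that $C$ times the sum is at most $\frac12$; this choice does not depend on $u$ or $\mu$. Since $\Psi_\mu$ is finite, we conclude that
$$
\Psi_\mu\le1+K_0,\qquad\Phi_\mu\le1+2K_0\qquad\text{for every }\mu\in(0,\ell).
$$

Now take any $z\in\Omega$, possibly on the blow-up surface, and any $s\ge s_z$. By (10), $Z\subset\Omega_\mu$ for some $\mu>0$. Lemma 1 gives $\|v\|_{H^1(Q)}^2\le C(1+2K_0)$, and the Sobolev embedding on $Q$ gives (12). ∎

**Proof of (A) for $s'=s+10$.** By (11) and (12), $\int_s^{s+10}(1+X+P)\le K$. Hence (5) and (6) give
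$$
E(s+10)-E(s)+\int_s^{s+10}D\ \le\ Ke^{-2\gamma s}\ \le\ \sigma\big(e^{-\gamma s}-e^{-\gamma(s+10)}\big),
$$
provided $\sigma\ge K/(1-e^{-10\gamma})$. Here we used $s\ge0$. ∎

This completes the proof of Theorems 1.1 and 1.1′ of [HZ].

## 4. The upper bound at every time

**Proof of (B).** Fix $z\in\Omega$ and $s\ge s_z$. The function $v$ solves
$$
v_{\tau\tau}=\Delta v+|v|^{p-1}v+f_r(v)+g_r(v_\tau), \tag{15}
$$
where $r=e^{-s}$ is now fixed. At $\tau=0$ we have $v=w(s)$ and $v_\tau=(w_s+y\cdot\nabla w+aw)(s)$. It therefore suffices to bound $(v,v_\tau)(0)$ in $H^1\times L^2(B)$.

For almost every $R\in(1,1+\theta)$ we have the ordinary energy identity
$$
\frac d{d\tau}\int_{B_R}\Big(\frac{|\partial v|^2}2-\frac{|v|^{p+1}}{p+1}-F_r(v)\Big)=\int_{\partial B_R}v_\tau\,\partial_\nu v+\int_{B_R}v_\tau\,g_r(v_\tau).
$$
By (12) and Fubini's theorem, we can choose such an $R$ and a time $\tau_0\in(0,\theta)$ with
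$$
\int_0^\theta\!\!\int_{\partial B_R}|\partial v|^2\le K,\qquad \int_{B_R}\big(|\partial v|^2+|v|^{p+1}\big)(\tau_0)\le K .
$$
The right side of the identity is then bounded by $K$ in $L^1(0,\theta)$, so the energy is at most $K$ on all of $[0,\theta]$.

Let $m(\tau)=\int_{B_R}|v(\tau)|^{p+1}$, which is a continuous function. By (3) there is a constant $K_1\ge\max(1,m(\tau_0))$, of the same kind as $K$, such that
$$
\|v(\tau)\|_{H^1(B_R)}^2+\|v_\tau(\tau)\|_{L^2(B_R)}^2\le K_1+Cm(\tau),\qquad0\le\tau\le\theta. \tag{16}
$$
It remains to bound $m(0)$.

Suppose $A\ge K_1$ and $m(0)\ge2A$. Let $\tau_2\le\tau_0$ be the first time at which $m=A$. Let $\tau_1$ be the last time before $\tau_2$ at which $m=2A$. Then $A<m<2A$ on $(\tau_1,\tau_2)$. By the triangle inequality and (16), the function $\phi=v(\tau_2)-v(\tau_1)=\int_{\tau_1}^{\tau_2}v_\tau\,d\tau$ satisfies, on $B_R$,
$$
\|\phi\|_{L^{p+1}}\ge cA^{\frac1{p+1}},\qquad
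\|\phi\|_{L^2}\le C(\tau_2-\tau_1)A^{\frac12},\qquad
\|\phi\|_{H^1}\le CA^{\frac12}.
$$
So (2) gives $cA^{\frac1{p+1}}\le(\tau_2-\tau_1)^{\frac1{N+1}}A^{\frac12}$. Since $\frac12-\frac1{p+1}=\frac1{N+1}$, this says that $(\tau_2-\tau_1)A\ge c$. Therefore
$$
\int_{\{A<m<2A\}}m\,d\tau\ge c .
$$

If $m(0)\ge2^kK_1$, this applies with $A=2^jK_1$ for $j=0,\dots,k-1$. The corresponding sets are disjoint, so $ck\le\int_0^\theta m\le K$ by (12). Hence $m(0)\le2^{1+K/c}K_1$, and (16) at $\tau=0$ gives (B). ∎

**Proof of (A) for all $s'\ge s$.** We have just shown that $X+P\le K$. By (6), $|\Sigma|\le Ke^{-2\gamma s}\le\sigma\gamma e^{-\gamma s}$ once $\sigma\ge K/\gamma$. Then (5) gives $H'\le-D$. ∎

## 5. The lower bound

**Proof of (C).** In this proof all constants depend only on $N$. Let $z=(x_0,T_*)$, and suppose the left side of (B) is less than $\varepsilon_0$ for some $s\ge s_z$. Let $v$ be as above and write $\eta=\eta(r)$.

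The pair $(v,v_\tau)(0)$ has norm at most $C\varepsilon_0$ in $H^1\times L^2(B)$, and it belongs to $H^1\times L^2(B_{1+\theta})$. So its norm on $B_R$ is at most $2C\varepsilon_0$ for some $R\in(1,1+\theta)$. Extend it from $B_R$ to a pair compactly supported in $B_2$ with norm at most $C'\varepsilon_0$. Then extend it periodically, with period cell $[-2,2]^N$.

Let $\tilde v$ be the solution of (15) with these data. It is periodic by uniqueness. Let $n(\tau)$ be the squared $H^1\times L^2$ norm of $(\tilde v,\tilde v_\tau)$ on one cell, and let
$$
V(\tau)=\int_{\rm cell}\Big(\frac{|\tilde v|^{p+1}}{p+1}+F_r(\tilde v)\Big).
$$
The energy identity, (3) and Sobolev embedding give
$$
\Big(\frac n2-V\Big)'=\int_{\rm cell}\tilde v_\tau\big(\tilde v+g_r(\tilde v_\tau)\big)\le C(n+\eta^2),\qquad
|V|\le Cn^{\frac{p+1}2}+C\eta\,n^{\frac12}.
$$
For a small $\kappa=\kappa(N)>0$ we thus have $|V|\le n/4+C\eta^2$ whenever $n\le\kappa$. As long as $n\le\kappa$ and $\tau\le2$, Gronwall's lemma gives $n\le C(\varepsilon_0^2+\eta^2)$. Choose $\varepsilon_0$ and $\eta(\ell_0)$ so small that this bound is less than $\kappa/2$. By continuity $n$ never reaches $\kappa$, so $\tilde v$ exists on $[0,2]$.

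By finite speed of propagation, $\tilde v$ continues $v$ to the whole cone $\{\tau\ge0,\ |y|<R-\tau\}$. This cone contains $(y,\tau)=(0,1)$, which corresponds to $(x_0,T_*)$. That contradicts the maximality of $\mathcal D$. ∎

The Theorem is proved.

## 6. Stronger perturbations

**Corollary.** *Replace the growth assumption on $f$ by*
$$
|f(v)|\le M\Big(1+\frac{|v|^p}{\log^\alpha(2+v^2)}\Big),\qquad\alpha>1 .
$$
*Then the Theorem holds with $H_z(s)=E_z(s)+\sigma(1+s)^{1-\alpha}$, and with constants depending on $\alpha$ instead of $q$.*

*Proof.* We have
$$
|f_r(v)|\le Mr^{a+2}+M|v|^p\log^{-\alpha}(2+r^{-2a}v^2).
$$
If $|v|\le r^{a/2}$, the last term is at most $Mr^{ap/2}(\log2)^{-\alpha}$. Otherwise it is at most $M|v|^p\log^{-\alpha}(2+r^{-a})$. So (3) holds with
$$
\eta(r)=C(N,M,\alpha)\,(1+|\log r|)^{-\alpha}.
$$

The proofs of Proposition 2, (B) and (C) used only two properties of $\eta$: it is nondecreasing on $(0,1]$, and the sum in (14) tends to $0$ with $\ell_0$. Both hold here, the second because $\alpha>1$. Finally, (6) and $X+P\le K$ give $|\Sigma|\le K(1+s)^{-\alpha}$. So $H'\le-D$ once $\sigma\ge K/(\alpha-1)$. ∎
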